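\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\Large\bf Tait's Crossing Number Conjecture \\[1ex]
for Spatial Graphs} \\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{abstract}
Every adequate diagram of an even-valent spatial graph, and in particular
every reduced, alternating one, is shown to have minimal crossing number
under ambient isotopy. The vertices are not assumed to be rigid, and their
number is arbitrary. This answers a question of Flapan and Howards. The
result is extended to graphs with vertices of odd valence. The proof uses an
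operation on Khovanov homology which lowers the homological degree by the
number of crossings of the diagram, and which is defined whatever tangles
are substituted for the vertices.
\end{abstract}

\section*{Introduction}

Tait \cite{tait} conjectured that a reduced, alternating link diagram has
the least number of crossings among all diagrams of its link. Proofs were
found in 1987 by Kauffman \cite{kauf87}, Murasugi \cite{mura}, and
Thistlethwaite \cite{this87}. Shortly afterwards Lickorish and
Thistlethwaite \cite{lt} introduced the larger class of {\em adequate\/}
diagrams, and Thistlethwaite \cite{this88} showed that these are minimal as
well.

For a graph in 3-space the problem depends on whether the edges may be
twisted around a vertex. If they may not, the vertices are called {\em
rigid}. In that setting Motohashi, Ohyama, and Taniyama \cite{mot} derived
bounds for the crossing number from the Yamada polynomial, and Adams,
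Dorman, Foley, Kravis, and Payne \cite{adams} proved Tait's conjecture for
even-valent diagrams without uncrossed cycles. Rigidity makes no difference
at a vertex of valence at most three. At a vertex of higher valence,
however, an ambient isotopy can braid the edges in an essential way, so that
the links obtained by smoothing the vertices are no longer invariants of the
graph. Two cases have been settled in spite of this. Sawollek \cite{saw99}
proved that reduced, alternating diagrams of 4-regular graphs are minimal.
Flapan and Howards \cite{fh} proved that adequate diagrams with a single
vertex are minimal, and they asked \cite[Section 3]{fh} whether this is true
for every adequate diagram of an even-valent graph. Their method is to glue
the graph to its mirror image along the vertex, which produces a link in the
3-sphere only when there is one vertex.

This paper answers the question in the affirmative (Corollary
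\ref{evencor}). The theorem actually proved, Theorem \ref{main}, needs a
weaker hypothesis than adequacy, and it characterizes all minimal diagrams
of the graphs concerned. It also gives minimality for adequate diagrams with
arbitrary valences, odd or even (Corollary \ref{allcor}).

Section \ref{diagrams} fixes the conventions for graph diagrams. In section
\ref{fillings} tangles are substituted for the vertices, and the effect of
an ambient isotopy on the Khovanov homology of the resulting links is
described. Adequacy is the subject of section \ref{adequacy}, where odd
valences are reduced to even ones. The main theorem and its consequences are
stated in section \ref{results}, and section \ref{mainproof} contains its
proof.

\section{Diagrams of Spatial Graphs}
\label{diagrams}

A {\em spatial graph\/} is a finite graph without isolated vertices,
embedded piecewise linearly in $\R^3$. It may be disconnected and may have
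loops and multiple edges. A link is regarded as a spatial graph by placing a
vertex of valence two on each component. A {\em diagram\/} is a generic
projection to the plane with over- and undercrossings marked. Working in
$S^3$, with diagrams on the sphere, would change none of the results.

Two diagrams are called {\em ambient isotopic\/} if the spatial graphs they
represent are. By \cite{kauf89}, \cite{yet} this happens if and only if they
are related by planar isotopies and the following moves.
\begin{description}
\item[I--III] The classical Reidemeister moves, away from the vertices.
\item[IV] A strand is pulled across a vertex, passing over all edges at that
vertex or under all of them.
\item[V] Next to a vertex, a crossing between two neighbouring edge ends is
created or deleted.
\end{description}
The {\em crossing number\/} $c(G)$ of a spatial graph $G$ is the least
number of crossings in a diagram of a graph ambient isotopic to $G$. A
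diagram attaining it is {\em minimal}. A diagram is {\em even\/} if all its
vertices have even valence.

\section{Fillings, and Khovanov Homology}
\label{fillings}

Let $D$ be an even diagram. Around each vertex choose a small {\em vertex
disk\/} which meets $D$ in radial segments. A {\em filling\/} $T$ consists
of one tangle diagram in each vertex disk, with the same endpoints as these
segments and possibly with closed components. Substituting $T$ for the
vertices gives a link diagram $D(T)$. A filling without crossings is {\em
flat}. A flat filling without closed components, taken up to isotopy
relative to the endpoints, is a {\em smoothing}. Two smoothings are {\em
neighbours\/} if they differ by a saddle move between two different arcs in
one vertex disk.

A {\em braid\/} at a vertex is a diagram in a collar of the boundary of the
vertex disk, built from radial strands by successive crossings of
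neighbouring strands. If $\beta$ is a family of braids, one for each vertex,
then $\beta T$ denotes the filling obtained by shrinking $T$ and surrounding
it with $\beta$. Reversing the order and the signs of the crossings gives a
family $\beta^{-1}$, and $\beta\beta^{-1}T$ reduces to $T$ by moves of type
II inside the vertex disks.

Khovanov homology \cite{kho00} will be taken over the field $\F$ with two
elements. Let $V=\F[x]/(x^2)$. A {\em state\/} of a link diagram $L$ is a
choice of the $A$- or the $B$-resolution at each crossing. It determines a
set of circles, and to it belongs the tensor product of one copy of $V$ for
each circle. The tensor products of the elements $1$ and $x$ are called {\em
basis vectors}. A saddle which merges two circles acts by multiplication in
$V$, and a saddle which splits a circle acts by
\[ 1\mapsto 1\otimes x+x\otimes 1, \qquad x\mapsto x\otimes x . \]
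The birth of a circle inserts a factor $1$, and the death of a circle takes
the coefficient of $x$. The complex $C(L)$ is the direct sum over all
states, and its differential $d$ is the sum of the saddle maps that turn one
$A$-resolution into a $B$-resolution. The {\em degree\/} of a state is its
number of $B$-resolutions; no normalizing shift is applied. Thus, if $L$ has
$n$ crossings, the homology $H^i(L)$ vanishes unless $0\le i\le n$.

For a point $p$ of $L$ away from the crossings, let $X_p$ be the chain map
which multiplies the factor of the circle through $p$ by $x$. The following
known facts will be used.

\begin{thm}
\label{known}
\begin{enumerate}
\item {\rm (\cite{kho00}, \cite{bn})} A Reidemeister move induces a chain
homotopy equivalence which shifts the degree by the change in the number of
negative crossings. It leaves the resolutions outside the disk of the move
unchanged. Its matrix entries are sums of maps induced by cobordisms
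supported in that disk, and these cobordisms do not depend on the
resolutions outside.
\item {\rm (\cite{jac}, \cite{bn}; for non-orientable cobordisms see
\cite[Section 3]{ls})} The map on homology assigned to a link cobordism in
$\R^3\times[0,1]$, by composing the maps of {\rm (a)} with birth, death, and
saddle maps, depends only on its isotopy class relative to the boundary.
\item {\rm (\cite[Section 2]{hn})} The map induced by $X_p$ on homology
depends only on the link component containing $p$, and it commutes with the
isomorphisms induced by Reidemeister moves.
\end{enumerate}
\end{thm}

The shift in (a) does not depend on an orientation. For a move of type I it
is determined by the curl, and for a move of type II or III it is half the
change in the number of crossings.

For 4-regular graphs, Sawollek \cite{saw05} recorded the moves of type V
occurring in an isotopy by means of a transformation tangle at each vertex.
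The next lemma is the same device for arbitrary even valence. What matters
here is that the shift $e$ is the same for all fillings.

\begin{lemma}
\label{transform}
Let $D$ and $D'$ be ambient isotopic even diagrams. After a suitable
identification of their vertex disks, there are a family of braids $\beta$,
an integer $e$, and isomorphisms
\[ \psi_T\colon H^i(D'(T))\longrightarrow H^{i+e}(D(\beta T)) \]
for all $i$ and all fillings $T$. They commute with the maps $X_p$ of
corresponding link components, and with the maps induced by saddle moves on
$T$.
\end{lemma}

\begin{proof}
The assertion is stable under composition, so let $D$ and $D'$ differ by a
single move. A planar isotopy carries the vertex disks along, and there is
nothing to prove. For moves I--IV take $\beta$ trivial. A move of type
I--III is then a move of the same type from $D'(T)$ to $D(T)$, and its shift
does not involve $T$. A move of type IV pulls a strand over or under one of
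the tangles of $T$. This is a sequence of moves of types II and III, whose
total shift is half the difference between the numbers of crossings of $D$
and $D'$.

Now consider a move of type V, and regard the additional crossing as a braid
$\tau$. If it belongs to $D'$, then $D'(T)$ is planar isotopic to
$D(\tau T)$. If it belongs to $D$, then $D(\tau^{-1}T)$ arises from $D'(T)$
by one move of type II. Take $\beta=\tau$ and $\beta=\tau^{-1}$,
respectively.

In each case $\psi_T$ is given by Theorem \ref{known}(a), and it commutes
with the $X_p$ by Theorem \ref{known}(c). Moreover, if the tangles are kept
in fixed small balls, the two links are related by an ambient isotopy that
is independent of $T$. Performing a saddle move on $T$ before this isotopy
or after it therefore gives isotopic cobordisms, and Theorem \ref{known}(b)
applies.
\end{proof}

\section{Adequate Graph Diagrams}
\label{adequacy}

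Let $D$ be any diagram. Choosing the $A$-resolution at every crossing gives
a plane graph $D_A$, some of whose components may be circles without
vertices. Each crossing leaves a {\em trace}, a short segment joining the
two arcs of its resolution; the traces are not part of $D_A$. The graph
$D_B$ and its traces are defined in the same way. Consider the condition
\begin{itemize}
\item[$(*)$] in $D_A$ as well as in $D_B$, every trace joins two different
components.
\end{itemize}
A link diagram is {\em adequate\/} if it satisfies $(*)$. A link diagram is
{\em reduced\/} if it has no nugatory crossing. Reduced, alternating link
diagrams are adequate \cite{lt}. The following definition is that of
\cite{fh}, and for reduced, alternating diagrams of 4-regular graphs it goes
back to \cite{saw99}.

\begin{dfn}
An even diagram $D$ is {\em reduced}, {\em alternating}, or {\em adequate\/}
if the link diagram $D(m)$ has the property in question for every smoothing
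$m$.
\end{dfn}

For a smoothing $m$, let $a(m)$ and $b(m)$ be the numbers of circles of
$D(m)_A$ and $D(m)_B$, and put
\[ \sigma(m)=a(m)+b(m). \]
On passing to a neighbour of $m$, each of $a$ and $b$ changes by $\pm1$.

\begin{lemma}
\label{star}
An even diagram is adequate if and only if it satisfies $(*)$.
\end{lemma}

\begin{proof}
Smoothing vertices never joins different components, so $(*)$ implies
adequacy. For the converse choose $m$ with $a(m)$ minimal. The arcs of $m$
cut each vertex disk into regions. If two circles of $D(m)_A$ met the same
disk, one of its regions would be bordered by two different circles, and a
saddle move in this region would lower $a$. Hence every vertex disk meets
only one circle, and the circles of $D(m)_A$ correspond to the components of
$D_A$. As $D(m)$ is adequate, $D_A$ has the required property. The argument
for $D_B$ is the same.
\end{proof}

The proof of minimality uses only some of the smoothings.

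\begin{dfn}
A non-empty set $S$ of smoothings of an even diagram $D$ is {\em
admissible\/} if, for every $m\in S$, the link diagram $D(m)$ is adequate
and $S$ contains all neighbours $m'$ of $m$ with $\sigma(m')\ge\sigma(m)$.
The diagram $D$ is {\em weakly adequate\/} if it has an admissible set.
\end{dfn}

\begin{rem}
\begin{enumerate}
\item If $D$ is adequate, the set of all smoothings is admissible.
\item If $S$ is admissible, so is the subset on which $\sigma|_S$ is
maximal. Thus $\sigma$ may always be assumed to be constant on $S$.
\item A weakly adequate diagram need not be adequate. In a bigon of the
standard trefoil diagram draw a circle touching both sides, and declare the
two points of contact to be vertices. Then $(*)$ fails. But the smoothing
that detaches the circle has $\sigma=7$, while its two neighbours have
$\sigma=5$, so it forms an admissible set by itself.
\end{enumerate}
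\end{rem}

In the presence of odd valences, $(*)$ has to be supplemented. A {\em cut
point\/} of a graph is a point, either a vertex or an interior point of an
edge, whose removal disconnects the component containing it.

\begin{dfn}
A diagram $D$ with arbitrary valences is {\em adequate\/} if it satisfies
$(*)$ and there is a set $W$ of even-valent vertices, possibly empty, with
the following property: however the vertices in $W$ are smoothed, the graphs
obtained from $D_A$ and $D_B$ have no cut point.
\end{dfn}

For an even diagram one can take for $W$ the set of all vertices, so by
Lemma \ref{star} the two definitions agree. At the other extreme, a diagram
with $(*)$ is adequate whenever $D_A$ and $D_B$ have no cut points. If no
valence exceeds three, this just says that they have no bridges.

Let $D^2$ be the even diagram obtained from $D$ by replacing every edge with
two copies, parallel in the plane and ending at the same vertices. It has
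four crossings for each crossing of $D$. Parallels of adequate link diagrams
are adequate \cite{lt}; for graphs there is the following substitute.

\begin{lemma}
\label{double}
\begin{enumerate}
\item If $D$ and $D'$ are ambient isotopic, so are $D^2$ and $(D')^2$.
\item If $D$ is adequate, then $D^2$ is weakly adequate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A move of type II, III, IV, or V on $D$ becomes a sequence of moves of
the same type on $D^2$. A doubled curl can be turned into a full twist of
the two parallel edges. This twist can be slid along them to a vertex, where
two moves of type V remove it.

(b) Shade the narrow band between the two copies of each edge. For a
smoothing $m$ of $D^2$, the shading extends to a checkerboard shading of the
regions into which $m$ cuts the vertex disks. The circles of $D^2(m)_A$
bound a planar surface $N_A(m)$, made up of the shaded regions in the disks
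and of bands along the part of $D_A$ outside the disks. This surface is a
regular neighbourhood of the graph $\Gamma_A(m)$ that arises from $D_A$ by
splitting each vertex into several, one for each shaded region. Define
$N_B(m)$ and $\Gamma_B(m)$ likewise. Recall that a proper arc in a connected
planar surface separates the surface if its ends lie on the same boundary
circle.

Let $S$ be the set of those $m$ for which there is just one shaded region at
each vertex outside $W$, while every shaded region at a vertex in $W$ meets
an even number of band ends. The smoothing with a single shaded region at
every vertex belongs to $S$. It will be shown that $S$ is admissible. Fix
$m\in S$.

Inside each shaded region at a vertex of $W$, join the band ends in pairs by
disjoint arcs. This is a smoothing of $W$, so it turns $D_A$ into a graph
$\Gamma\subset N_A(m)$ without cut points. The graph $\Gamma_A(m)$ is
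obtained from $\Gamma$ by identifying the midpoints of all arcs that lie in
the same region. A point fails to be a cut point exactly when all edge germs
at it can be connected in its complement, and identifications elsewhere
preserve this property. Hence a cut point of $\Gamma_A(m)$ can only be one
of the vertices coming from $W$. The same is true for $\Gamma_B(m)$.

Near a crossing of $D$, the $A$-resolution of $D^2$ consists of four arcs,
the sides of two bands. Two of the four traces run from one band to the
other. By $(*)$ they join different components of $N_A(m)$. Each of the
other two runs across a band. If its ends were on the same circle, it would
separate its component of $N_A(m)$, and $\Gamma_A(m)$ would have a cut point
in the interior of an edge. Together with the same argument for $B$, this
shows that $D^2(m)$ is adequate.

Finally let $m'$ be a neighbour of $m$ with $\sigma(m')\ge\sigma(m)$. If the
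saddle move takes place in an unshaded region, it unites two shaded regions.
These lie at a vertex of $W$, and so $m'\in S$. Otherwise it cuts a shaded
region $R$ along an arc $\gamma$ into two regions $R_1$ and $R_2$, each of
which meets a band end. At least one of $a$ and $b$ increases, say $a$. Then
the ends of $\gamma$ lie on the same circle, so $\gamma$ separates its
component of $N_A(m)$. Therefore $R$ corresponds to a cut point of
$\Gamma_A(m)$ and lies at a vertex of $W$. If $R_1$ and $R_2$ met odd
numbers of band ends, the pairing in $R$ could be chosen so that $\Gamma$
crosses $\gamma$ in exactly one point. This would be a cut point of
$\Gamma$. So both numbers are even, and $m'\in S$.
\end{proof}

\section{Minimal Crossing Numbers}
\label{results}

All results of this section follow from the next theorem, which is proved in
section \ref{mainproof}. For links it reduces to results of Thistlethwaite
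\cite{this88}.

\begin{thm}
\label{main}
Let $D$ be a weakly adequate even diagram with $n$ crossings, and let $D'$
be ambient isotopic to $D$. Then $D'$ has at least $n$ crossings. It has
exactly $n$ crossings if and only if it is weakly adequate.
\end{thm}

Adequate even diagrams are weakly adequate, so the question of \cite{fh} is
answered.

\begin{cor}
\label{evencor}
Every adequate diagram of an even-valent spatial graph is minimal. In
particular, every reduced, alternating diagram of such a graph is minimal.
\qed
\end{cor}

\begin{cor}
\label{allcor}
Every adequate diagram of a spatial graph with arbitrary valences is
minimal.
\end{cor}

\begin{proof}
Let $D$ be adequate with $n$ crossings, and let $D'$ be an ambient isotopic
diagram with $n'$ crossings. By Lemma \ref{double}, Theorem \ref{main}
applies to $D^2$ and $(D')^2$. It gives $4n'\ge4n$.
\end{proof}

Suppose that two even diagrams $D_1$ and $D_2$, drawn on spheres, have
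vertices of equal valence. Delete the two vertex disks and glue the
remaining disks along their boundaries so that the edge ends match. The
resulting diagram is called a {\em vertex sum\/} of $D_1$ and $D_2$.

\begin{cor}
Let $D_1$ and $D_2$ be adequate even diagrams of $G_1$ and $G_2$, and let
$G$ be represented by a vertex sum $D$ of them. Then $c(G)=c(G_1)+c(G_2)$.
\end{cor}

\begin{proof}
Collapsing the disk that comes from $D_2$ to a point maps $D_A$ continuously
onto $(D_1)_A$. Hence a trace coming from $D_1$ joins different components
of $D_A$. The same holds for $D_2$ and for $B$. So $D$ satisfies $(*)$, and
all three diagrams are minimal.
\end{proof}

\begin{rem}
\begin{enumerate}
\item One adequate smoothing does not suffice for minimality. Replace one
crossing of the standard trefoil diagram by a vertex. One smoothing is the
standard diagram of the Hopf link, but moves of type V remove both
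crossings.
\item For odd valences, $(*)$ alone does not suffice. Join two small loops
by an edge in which a trefoil is tied with three crossings. This diagram
satisfies $(*)$, but the knot can be slipped off over one of the loops.
\item For 4-regular graphs it is known, in addition, that a graph with a
reduced, alternating, prime diagram has only alternating minimal diagrams
\cite{saw99}. No such statement is claimed here for higher valences.
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{main}}
\label{mainproof}

Khovanov \cite{kho00} observed that an adequate link diagram with $n$
crossings has non-zero homology in degrees $0$ and $n$, which implies its
minimality. For a graph this observation is not enough, because Lemma
\ref{transform} relates the smoothings of $D'$ to unknown fillings of $D$.
Instead, a map from degree $n$ to degree $0$ will be constructed which
extends to all fillings at once. In the language of \cite{kho02}, it is a
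map of complexes of modules over the arc algebras of the vertices, but no
knowledge of these algebras is required.

\begin{dfn}
Let $D$ be an even diagram with $n\ge1$ crossings and $m$ a smoothing. Let
$\mathbf 1_m$ be the basis vector $1\otimes\dots\otimes1$ of $C^n(D(m))$,
and let $\mathbf x_m$ be the basis vector $x\otimes\dots\otimes x$ of
$C^0(D(m))$. The linear endomorphism $E_m$ of $C(D(m))$ sends $\mathbf 1_m$
to $\mathbf x_m$ and every other basis vector to zero.
\end{dfn}

Below, $[P]$ stands for $1\in\F$ if the statement $P$ is true and for $0$
otherwise.

\begin{lemma}
\label{local}
\begin{enumerate}
\item $dE_m=E_md=0$ if and only if $D(m)$ is adequate.
\item A linear map $f\colon C^n(D(m))\to C^0(D(m))$ satisfies
$X_pf=fX_p=0$ for all $p$ if and only if it is a multiple of $E_m$.
\item Let $s\colon C(D(m))\to C(D(m'))$ be the saddle map to a neighbour
$m'$, and let $\lambda,\lambda'\in\F$. Then
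$\lambda\, sE_m=\lambda' E_{m'}s$ if and only if
\[ \lambda\,[\,a(m')>a(m)\,]=\lambda'\,[\,b(m')<b(m)\,]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Two properties of saddle maps are used. First, $x\otimes\dots\otimes x$ is
sent to zero by a merge and to $x\otimes\dots\otimes x$ by a split.
Secondly, $1\otimes\dots\otimes1$ occurs in the image of a basis vector if
and only if the saddle is a merge and that basis vector is
$1\otimes\dots\otimes1$.

(a) By the first property, $dE_m=0$ if and only if all saddles leaving the
all-$A$ state are merges. By the second, $E_md=0$ if and only if all saddles
entering the all-$B$ state are splits. Together these conditions are $(*)$
for $D(m)$.

(b) The common kernel of the $X_p$ on $C^0$ is spanned by $\mathbf x_m$. The
sum of their images in $C^n$ is spanned by the basis vectors other than
$\mathbf 1_m$.

(c) Both $sE_m$ and $E_{m'}s$ vanish on all basis vectors except possibly
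$\mathbf 1_m$. Their values there are $[\,a(m')>a(m)\,]\,\mathbf x_{m'}$ and
$[\,b(m')<b(m)\,]\,\mathbf x_{m'}$.
\end{proof}

From now on let $D$ be weakly adequate with $n\ge1$ crossings, and let $S$
be an admissible set on which $\sigma$ is constant. A flat filling $t$
consists of a smoothing $m$ and some number $k$ of circles, so that
$C(D(t))=C(D(m))\otimes V^{\otimes k}$. Put
\[ \Phi_t=[\,m\in S\,]\;E_m\otimes\id . \]
For an arbitrary filling $T$, the vector space $C(D(T))$ is the direct sum
of the spaces $C(D(t))$, where $t$ runs through the states of $T$. Let
$\Phi_T$ be the direct sum of the maps $\Phi_t$.

\begin{lemma}
\label{operation}
For every filling $T$, the map $\Phi_T$ is a chain map of degree $-n$, and
$X_p\Phi_T=\Phi_TX_p=0$ for all points $p$ outside the vertex disks. The
maps $\Phi_T$ commute with the chain maps induced by saddle moves and by
Reidemeister moves inside the vertex disks.
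\end{lemma}

\begin{proof}
The statement about $X_p$ follows from Lemma \ref{local}(b). The main point
is that the maps $\Phi_t$ commute with the map induced by any cobordism
between flat fillings that is supported in the vertex disks. It suffices to
consider births, deaths, and saddles.

Births, deaths, and saddles involving only closed circles of $t$ act on the
factor $V^{\otimes k}$ alone, so they commute with $\Phi$. A saddle merging
a circle of $t$ into an arc, and a saddle splitting a circle off an arc,
leave $m$ unchanged. For $u\in C(D(m))$ and a point $p$ on the arc they act
by
\[ u\otimes1\mapsto u,\quad u\otimes x\mapsto X_pu,
\qquad\mbox{and}\qquad u\mapsto u\otimes x+X_pu\otimes1, \]
respectively. They commute with $\Phi$ because $X_pE_m=E_mX_p=0$.

There remains a saddle between two different arcs, which changes $m$ into a
neighbour $m'$. By Lemma \ref{local}(c) it has to be checked that
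\[ m\in S \mbox{ and } a(m')>a(m) \quad\Longleftrightarrow\quad
   m'\in S \mbox{ and } b(m')<b(m). \]
If the left side holds, then $\sigma(m')\ge\sigma(m)$, so $m'\in S$. As
$\sigma$ is constant on $S$, it follows that $b(m')<b(m)$. If the right side
holds, then $\sigma(m)\ge\sigma(m')$, so $m\in S$, and constancy of $\sigma$
gives $a(m')>a(m)$. This proves the claim about cobordisms.

The differential of $C(D(T))$ is the sum of a part coming from the crossings
of $D$ and a part coming from those of $T$. The first commutes with $\Phi_T$
by Lemma \ref{local}(a). The second consists of saddle maps in the vertex
disks, so it commutes with $\Phi_T$ too. Finally, the chain map of a saddle
move or, by Theorem \ref{known}(a), of a Reidemeister move in a vertex disk
is a matrix of sums of cobordism maps of the kind just treated.
\end{proof}

The last ingredient is a standard truncation argument.

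\begin{lemma}
\label{truncate}
Let $C=\bigoplus C^{j,r}$ be a finite-dimensional double complex over $\F$
with vertical differential $d'\colon C^{j,r}\to C^{j,r+1}$. Suppose that the
homology of every column $(C^{j,\bullet},d')$ vanishes outside the range
$e\le r\le e+n$. Let $\Phi$ be an endomorphism of bidegree $(0,-n)$ which
commutes with both differentials. If $\Phi$ induces zero on the homology of
every column, then it induces zero on the homology of the total complex.
\end{lemma}

\begin{proof}
Consider the subcomplexes
\[ K=\bigoplus_{r<e+n}C^{\bullet,r}\;\oplus\;
     \ker\bigl(d'|_{C^{\bullet,e+n}}\bigr),
\qquad
   N=\bigoplus_{r<e}C^{\bullet,r}\;\oplus\;d'C^{\bullet,e-1}. \]
The columns of $C/K$ and of $N$ are acyclic, and hence so are their total
complexes. By hypothesis $\Phi$ takes vertical cycles in row $e+n$ to
vertical boundaries in row $e$. It takes the lower rows to rows below $e$.
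Thus $\Phi(K)\subset N$. Every homology class of $C$ is represented by a
cycle in $K$. The image of this cycle is a cycle in $N$, and therefore a
boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D'$ have $n'$ crossings. It suffices to show that $n'\le n$ implies
that $n'=n$ and that $D'$ is weakly adequate. Indeed, this gives the
inequality and one direction of the equivalence, and the other direction
follows from the inequality with $D$ and $D'$ interchanged. A diagram
without crossings is weakly adequate, so assume that $n\ge1$ and $n'\le n$.
Let $\beta$, $e$, and $\psi_T$ be as in Lemma \ref{transform}.

\medskip\noindent
{\em Step 1: $n'=n$.} Choose $m_0\in S$. The vector $\mathbf 1_{m_0}$ is a
cycle, since it lies in the top degree. Its image $\mathbf x_{m_0}$ under
$\Phi_{m_0}$ is not a boundary, since it lies in degree $0$. So $\Phi_{m_0}$
is non-zero on homology. Put $U=\beta^{-1}m_0$. The fillings $\beta U$ and
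$m_0$ differ by Reidemeister moves inside the vertex disks. By Lemma
\ref{operation}, $\Phi_{\beta U}$ is non-zero on homology as well.

Regard $C(D(\beta U))$ as a double complex, where $j$ counts the
$B$-resolutions at the crossings of $U$ and $r$ counts those at the
crossings of $D$ and of $\beta$. Each column is a direct sum of complexes
$C(D(\beta u))$ with $u$ a state of $U$, and $\Phi_{\beta U}$ acts on such a
summand as $\Phi_{\beta u}$. By Lemma \ref{transform},
\[ H^r(D(\beta u))\cong H^{r-e}(D'(u)). \]
The diagram $D'(u)$ has $n'$ crossings, so this group vanishes unless
$e\le r\le e+n'$. Since $n'\le n$, Lemma \ref{truncate} shows that
$\Phi_{\beta u}$ is non-zero on homology for some flat filling $u$. This map
has degree $-n$, and therefore $n'=n$.

Closed circles of $u$ only contribute tensor factors on which
$\Phi_{\beta u}$ is the identity. So $\Phi_{\beta m}$ is non-zero on
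homology for some smoothing $m$.

\medskip\noindent
{\em Step 2: $D'$ is weakly adequate.} In this step $a$, $b$, $\sigma$, and
$E_m$ refer to $D'$. For every smoothing $m$ define
\[ \Psi_m=\psi_m^{-1}\circ(\Phi_{\beta m})_*\circ\psi_m\colon
   H^n(D'(m))\longrightarrow H^0(D'(m)). \]
By Step 1 these maps are not all zero. By Lemmas \ref{transform} and
\ref{operation} they commute with the saddle maps between neighbours. The
filling $\beta m$ has no closed components, so every component of
$D(\beta m)$ has a point outside the vertex disks. The same two lemmas and
Theorem \ref{known}(c) therefore give $X_p\Psi_m=\Psi_mX_p=0$ for all $p$.

As $D'(m)$ has $n$ crossings, $H^n(D'(m))$ is a quotient of $C^n(D'(m))$,
and $H^0(D'(m))$ is a subspace of $C^0(D'(m))$. Thus $\Psi_m$ can be viewed
as a linear map $C^n\to C^0$ with $d\Psi_m=\Psi_md=0$, and the relations
just found hold for these linear maps. By Lemma \ref{local}(b),
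$\Psi_m=\lambda_mE_m$ with $\lambda_m\in\F$. Let $S'$ be the non-empty set
of those $m$ with $\lambda_m=1$. By Lemma \ref{local}(a), $D'(m)$ is
adequate for every $m\in S'$.

Let $m\in S'$, and let $m'$ be a neighbour with $\sigma(m')\ge\sigma(m)$.
Then $a(m')>a(m)$ or $b(m')>b(m)$. In the first case apply Lemma
\ref{local}(c) to the saddle from $m$ to $m'$, and in the second case to the
saddle from $m'$ to $m$. Either way $\lambda_{m'}=1$. Hence $S'$ is
admissible, and $D'$ is weakly adequate.
\end{proof}

\end{document}
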